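\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NNE}{\overline{\operatorname{NE}}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Pseudo-index and extremal rays of Fano 4-folds:\\
a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The pseudo-index of a Fano manifold is the least anti-canonical degree of
its rational curves. Tsukioka proved that, on a smooth Fano 4-fold with a
birational contraction, this degree is realized by a curve of an extremal ray.
His proof goes through several classification theorems. In this note we give
a short proof which replaces them by a decomposition of the anti-canonical
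divisor into nef divisors.
\end{abstract}

\section{Introduction}

Let $X$ be a complex Fano manifold. Its {\it pseudo-index}, and the
{\it length} of an extremal ray $R\subset\NNE(X)$, are the integers
\begin{align*}
i(X)&:=\min\{-K_X\cdot\Gamma\mid \Gamma\subset X\text{ a rational curve}\},\\
\ell(R)&:=\min\{-K_X\cdot\Gamma\mid \Gamma\subset X\text{ a rational curve},\
[\Gamma]\in R\}.
\end{align*}
Write $\ell(X)$ for the smallest of the lengths $\ell(R)$, so that
$i(X)\leq\ell(X)$. In \cite{T}, T.~Tsukioka asked whether equality always
holds, and obtained the following answer, of which we give a new proof.

\begin{theo}[\cite{T} Theorem 1]\label{main}
If a smooth Fano 4-fold $X$ admits a birational contraction,
then $i(X)=\ell(X)$.
\end{theo}

The main case is the one where $\ell(X)=2$ and $X$ is the blow-up of a smooth
4-fold along a curve, with exceptional divisor $E$. The proof in \cite{T}
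takes an extremal ray positive on $E$ and treats each possible type of its
contraction by a classification:
\begin{itemize}
\item a second blow-up is excluded by \cite{T2}, with the help of the
Mori--Mukai list of Fano 3-folds;
\item fibrations in surfaces are classified in \cite{T1};
\item fibrations in curves are classified in \cite{T} Proposition 4, which
uses, among other results, the classification of \cite{BCW} and the
Kobayashi--Ochiai theorem.
\end{itemize}
The equality is then checked on the four varieties which remain.
Later, K.~Fujita \cite{F1} used these classifications to bound the sum of
the numbers $\ell(R)-1$, and K.~Watanabe \cite{Wat} classified Fano 4-folds
with $\rho(X)\geq2$ and $i(X)\geq 2$. The latter inequality is the conclusion
we need, so his list does not apply here.

Our proof does not identify $X$. One argument, common to the three types,
shows that every extremal ray positive on $E$ contains a curve $f$ with
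$E\cdot f=1$. Hence $-K_X-2E$ is nef, and $E$ is a $\PP^2$-bundle over $\PP^1$.
We extend a tautological divisor of $E$ to a divisor $L$ on $X$, and obtain
$$
-K_X=2H+2L+N,\qquad H=L+E,
$$
where $H$, $L$ and $N$ are nef Cartier divisors. A curve of anti-canonical
degree one is then orthogonal to $H$ and $L$, which forces it to be extremal.

Several ingredients are borrowed. The use of a ray positive on $E$ comes from
\cite{Wis} and \cite{BCW}. Lemma \ref{onepoint} is Mori's bend-and-break
argument, as applied in \cite{T} Proposition 1. The equality $E\cdot f=1$
appears in \cite{T} for fibrations in curves, and in \cite{T2} Lemma 2 for a
second blow-up; the sum of the two exceptional divisors and the bound
$\rho(X)\leq 3$ also occur in \cite{T2}. When a divisor is contracted to a
point, we show as in \cite{T} that it is a section of a fibration. All of
these are proved below. Restricting a contraction to a boundary divisor by
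means of a vanishing theorem is a usual technique for log Fano manifolds
(see for example \cite{F2}).

Section \ref{rays} recalls the general results on extremal rays that we use.
Section \ref{curves} contains the equality $E\cdot f=1$, and
Section \ref{fibertype} deduces from it the existence of a suitable fiber type
contraction. Theorem \ref{main} is proved in Section \ref{proof}.

\medskip

{\it Notation and conventions.}
An extremal ray is called birational, or of fiber type, if its contraction is
so. A birational contraction is understood not to be an isomorphism; it
factors through the contraction of a birational ray. A {\it curve of} $R$ is
a curve whose class lies in $R$, and the sign of $D\cdot R$ is that of the
degree of $D$ on such a curve. Projective bundles parametrize rank one
quotients.

\section{Extremal rays of length at least two}\label{rays}

Let $X$ be a Fano manifold. By the Cone and Contraction Theorems
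(\cite{KM} Theorem 3.7 and Corollary 3.17), $\NNE(X)$ is generated by finitely
many extremal rays. In particular, every non-zero effective divisor is
positive on one of them. Each extremal ray $R$ has a contraction $\pi:X\to Y$
with $\rho(Y)=\rho(X)-1$, and a line bundle of degree zero on $R$ is a
pull-back from $Y$. If $\pi$ is birational and $\Exc(\pi)$ has codimension
one, then $\Exc(\pi)$ is a prime divisor, negative on $R$. We use two further
general results on a birational ray $R$:
\begin{itemize}
\item[(A)] (\cite{I} Theorem 0.4, \cite{Wis} Theorem 1.1)
Every irreducible component $F$ of a non-trivial fiber of $\pi$ satisfies
$$\dim F+\dim\Exc(\pi)\geq\dim X+\ell(R)-1.$$
\item[(B)] (\cite{AO} Theorem 5.1)
If $\Exc(\pi)$ is a divisor and all non-trivial fibers of $\pi$ have dimension
$\ell(R)$, then $Y$ is smooth and $\pi$ is the blow-up along a smooth
subvariety of codimension $\ell(R)+1$.
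\end{itemize}
The proof in \cite{T} also starts from (A) and from the 4-dimensional case
of (B).

\medskip

{\it Until the end of Section \ref{fibertype}, $X$ is a smooth Fano 4-fold
with $\ell(X)\geq 2$, and $\pi:X\to Y$ is the contraction of a birational
ray $R$.}

\medskip

The right-hand side in (A) is at least 5. Hence $E:=\Exc(\pi)$ is a prime
divisor, and $\dim F\geq\ell(R)\geq2$. If $\pi(E)$ is not a point, then
$\dim F=\ell(R)=2$ for all $F$, and (B) applies. So there are two
possibilities, for $R$ as for any other birational ray:
\begin{itemize}
\item $\pi(E)$ is a point;
\item $\ell(R)=2$ and $\pi$ is the blow-up of a smooth 4-fold along a smooth
curve.
\end{itemize}

\begin{lem}\label{other}
Let $R'\neq R$ be an extremal ray, with contraction $\varphi$.
\begin{enumerate}
\item[(1)] We have $E\cdot R'\geq 0$.
\item[(2)] If $E\cdot R'>0$, the fibers of $\varphi$ have dimension at most 2.
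\item[(3)] If $E\cdot R'>0$ and $\varphi$ is birational with exceptional
divisor $E'$, then $\pi$ and $\varphi$ are both blow-ups along curves,
$E$ contains a curve of $R'$, and $E'\cdot R>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be a non-trivial fiber of $\varphi$. As $\pi$ contracts no curve in
$G$,
\begin{equation}\label{dim}
\dim(G\cap E)\leq\dim\pi(E)\leq1.
\end{equation}
If $E\cdot R'<0$, then every such $G$ lies in $E$. So $\varphi$ is birational
and $\dim G\geq2$, contrary to (\ref{dim}). If $E\cdot R'>0$, then $E$ meets
every component of $G$, and
\begin{equation}\label{dim2}
\dim G\leq\dim(G\cap E)+1\leq 2.
\end{equation}
This proves the first two assertions. In the third, $\dim G\geq 2$, so
equality holds throughout (\ref{dim}) and (\ref{dim2}). Thus both contractions
are blow-ups along curves, and $G\cap E$ contains a curve. Finally, take a
fiber $F\simeq\PP^2$ of $\pi$ which meets $E'$. By (\ref{dim}) with the two
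rays exchanged, $F\not\subset E'$. Hence $E'\cdot R>0$.
\end{proof}

\section{Rational curves meeting the exceptional divisor}\label{curves}

We first count intersection points, and then deal with multiplicities.

\begin{lem}\label{onepoint}
Let $f\not\subset E$ be a smooth rational curve of an extremal ray $R'$, with
$-K_X\cdot f\leq3$. Then $f$ meets $E$ in at most one point.
\end{lem}

\begin{proof}
Otherwise, choose an isomorphism $u:\PP^1\to f$ with $u(0),u(\infty)\in E$.
Let $F_0$ and $F_\infty$ be the (reduced) fibers of $\pi$ through these
points. Each is either $E$ or a $\PP^2$, so it is locally defined by at most
two equations. By \cite{Kol} Theorem II.1.2,
$$
\dim_{[u]}\Hom(\PP^1,X)\geq -K_X\cdot f+4\geq6.
$$
Hence the morphisms $v$ with $v(0)\in F_0$ and $v(\infty)\in F_\infty$ form a
set of dimension at least 2 at $[u]$. Since $f\cap E$ is finite, the
reparametrizations of $u$ in this set form a subset of dimension 1. So there
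is a family of such morphisms, over a smooth irreducible curve $B^\circ$,
which contains $u$ and sweeps out a surface.

Let $B$ be the smooth completion of $B^\circ$. Resolving the indeterminacy of
the evaluation map $\PP^1\times B\dashrightarrow X$, we get a smooth surface
$S\to B$ and a morphism $p:S\to X$. After blowing down, we may assume that $p$
contracts no $(-1)$-curve lying in a fiber. Suppose that $\sum m_jC_j$ is a
singular fiber. Its components are smooth rational curves with $C_j^2<0$, and
adjunction gives $\sum m_j(2+C_j^2)=2$. So it contains at least two
$(-1)$-curves, counted with multiplicity. Their images are rational curves of
$R'$, because $R'$ is extremal. This gives $-K_X\cdot f\geq2\ell(R')\geq4$,
which is false. Therefore $S\to B$ is a $\PP^1$-bundle.

Let $\sigma_0\neq\sigma_\infty$ be the sections given by $0$ and $\infty$.
The morphism $\pi\circ p$ contracts both, and it is generically finite onto
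its image because $p(S)$ is a surface not contained in $E$. By the Hodge index
theorem, $\sigma_0^2<0$ and $\sigma_\infty^2<0$, so that
$(\sigma_0-\sigma_\infty)^2<0$. This is absurd, since
$\sigma_0-\sigma_\infty$ is numerically a multiple of a fiber.
\end{proof}

\begin{prop}\label{degreeone}
Every extremal ray $R'$ with $E\cdot R'>0$ contains a rational curve $f$ with
$E\cdot f=1$. Consequently, $-K_X-2E$ is nef.
\end{prop}

\begin{proof}
Let $\varphi$ be the contraction of $R'$. Put $X':=X$ if $\varphi$ is of fiber
type, and $X':=E'$ if $\varphi$ is birational with exceptional divisor $E'$.

{\it Step 1. The divisor $E|_{X'}$ is reduced.}
Only the case $X'=E'$ needs a proof. By Lemma \ref{other}, $E$ and $E'$ are
smooth and $\pi(E)$ is a curve. Suppose that $T$ is a multiple component of
$E|_{E'}$. Then $E$ and $E'$ have the same tangent space at every point of
$T$, so their normal bundles are isomorphic on $T$. But the surface $T$ is
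mapped into the curve $\pi(E)$, so it contains a curve of $R$. This
contradicts $E\cdot R<0<E'\cdot R$.

{\it Step 2. The choice of $f$.}
Let $G$ be a general fiber of $X'\to\varphi(X')$. By Step 1 and generic
smoothness, $E|_G$ is a reduced divisor. If $\varphi$ is birational, then
$G\simeq\PP^2$. Otherwise $-K_G=-K_X|_G$, and $G$ is a Fano manifold of
dimension 1 or 2, which contains no $(-1)$-curve since $\ell(R')\geq2$. So in
all cases $G$ is $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$. Accordingly, let $f$
be $G$ itself, a general line, or a general fiber of a projection. Then
$2\leq-K_X\cdot f\leq3$, and $f$ meets $E$ transversally by Bertini's theorem.
Lemma \ref{onepoint} gives $E\cdot f=1$.

It follows that $(-K_X-2E)\cdot f\geq0$. On the remaining extremal rays $E$ is
not positive, so $-K_X-2E$ is positive on them. Hence it is nef.
\end{proof}

\section{Existence of a fiber type contraction}\label{fibertype}

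There is no need to exclude a pair of blow-ups whose exceptional divisors
meet: in that situation we pass to a third ray.

\begin{prop}\label{fibration}
After replacing $R$ by another birational ray if necessary, there is a fiber
type ray on which $E$ is positive.
\end{prop}

\begin{proof}
Take an extremal ray $R'$ with $E\cdot R'>0$. We may assume that it is
birational, with exceptional divisor $E'$. By Lemma \ref{other} (3), both rays
define blow-ups along curves and $E'\cdot R>0$, so they play symmetric roles.
The curve $f$ constructed in Proposition \ref{degreeone} is a line in a fiber
of $E'$, whence $(E+E')\cdot f=1-1=0$. Thus $E+E'$ vanishes on $R'$, and by
symmetry on $R$.

Take an extremal ray $R''$ with $(E+E')\cdot R''>0$. It differs from $R$ and
$R'$, and by symmetry we may assume $E\cdot R''>0$. If $R''$ were birational,
then by Lemma \ref{other} (3) the divisor $E$ would contain curves of all
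three rays. This is impossible, because $\rho(E)=2$ and a plane in $N_1(X)$
contains at most two extremal rays.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We have to show that $-K_X\cdot\Gamma\geq\ell(X)$ for every rational curve
$\Gamma\subset X$, and we may assume $\ell(X)\geq2$. By Proposition
\ref{fibration}, there are a birational ray $R$, with contraction $\pi$ and
exceptional divisor $E$, and a fiber type ray $R'$, with contraction
$\varphi:X\to Z$, such that $E\cdot R'>0$. Let $f$ be the rational curve of
$R'$ constructed in Proposition \ref{degreeone}, so that $E\cdot f=1$.

Since $-K_X-2E$ is nef, $-K_X-E$ is ample. The relative Kodaira vanishing
theorem gives $R^1\varphi_*\OO_X(-E)=0$, so $\OO_Z\to\varphi_*\OO_E$ is
surjective. Moreover, $E$ meets every fiber of $\varphi$. Hence
$\psi:=\varphi|_E:E\to Z$ is surjective and
\begin{equation}\label{connected}
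\psi_*\OO_E=\OO_Z .
\end{equation}

\medskip

{\it Case 1. $\pi(E)$ is a point.}
All curves in $E$ are curves of $R$. So $\psi$ is finite, and it is an
isomorphism by (\ref{connected}). Let $\gamma$ be the effective 1-cycle on $E$
with $\psi_*\gamma=\varphi_*\Gamma$. Then $\Gamma\equiv\gamma+bf$ for some
real number $b$, and $b=E\cdot\Gamma-E\cdot\gamma$ is an integer. Intersecting
with the pull-back by $\pi$ of an ample divisor shows that $b\geq0$. If $b=0$,
then $\Gamma$ is a curve of $R$ and $-K_X\cdot\Gamma\geq\ell(R)$. If $b\geq1$,
then $-K_X\cdot\Gamma\geq-K_X\cdot f\geq\ell(R')$.

\medskip

{\it Case 2. $\pi$ is the blow-up along a smooth curve $C$.}
Here $\ell(X)=\ell(R)=2$, and
$$
\rho(X)=\rho(Z)+1\leq\rho(E)+1=3.
$$
By adjunction, $-K_E=(-K_X-E)|_E$ is ample. So $h^1(\OO_C)=h^1(\OO_E)=0$, and
we can write
$$
E=\PP(\OO_{\PP^1}\oplus\OO_{\PP^1}(a_1)\oplus\OO_{\PP^1}(a_2)),
\qquad a_1,a_2\geq0.
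$$
The tautological divisor $\xi$ is base point free. Let $e$ be a line in a
fiber of $E\to C$, and let $s$ be the section given by the quotient
$\OO_{\PP^1}$. Then $\xi\cdot e=1$ and $\xi\cdot s=0$. The classes of $e$ and
$s$ generate $\NNE(E)$, because the dual basis consists of nef divisors,
namely $\xi$ and a fiber.

As $\psi$ does not contract $e$, every curve contracted by $\psi$ is
numerically proportional to $s$. So the morphism defined by $|\xi|$ is
constant on the fibers of $\psi$, and by (\ref{connected}) it factors through
$Z$ (\cite{Deb} Lemma 1.15). Pulling a hyperplane back to $Z$ and then to $X$,
we obtain a nef Cartier divisor $L$ on $X$ with $L|_E\sim\xi$ and
$L\cdot f=0$. Put
$$
H:=L+E,\qquad N:=-K_X-2H-2L=(-K_X-2E)-4L.
$$
From $E\cdot e=-1$, $-K_X\cdot e=2$ and $E\cdot f=1$ we get the following
intersection numbers:
$$
\begin{array}{c|ccc}
 & H & L & N\\ \hline
e & 0 & 1 & 0\\
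f & 1 & 0 & -K_X\cdot f-2\geq 0
\end{array}
$$
The divisor $H$ is nef: it vanishes on $R$, and it is non-negative on the
other extremal rays by Lemma \ref{other} (1).

The divisor $N$ is also nef. Indeed, if $\psi$ contracts a curve, then
$\rho(Z)<\rho(E)$, so $\rho(X)=2$ and $\NNE(X)=R+R'$; the table gives the
claim. If $\psi$ is finite, then $\dim Z=3$ and $f$ is a general fiber of
$\varphi$. So $-K_X\cdot f=2$ and $N\cdot f=0$, and $N$ is a pull-back from
$Z=\varphi(E)$. It therefore suffices to see that $N|_E$ is nef. This holds
because $N\cdot e=0$ and, by Proposition \ref{degreeone},
$N\cdot s=(-K_X-2E)\cdot s\geq0$.

Now suppose that $-K_X\cdot\Gamma=1$. In the equality
$$
1=2H\cdot\Gamma+2L\cdot\Gamma+N\cdot\Gamma
$$
the three intersection numbers are non-negative integers, so
$H\cdot\Gamma=L\cdot\Gamma=0$. The divisors $H$ and $L$ are nef, and the table
shows that they are linearly independent. Hence
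$\NNE(X)\cap H^\perp\cap L^\perp$ is a face of dimension at most
$\rho(X)-2\leq1$. Since it contains $[\Gamma]$, it is an extremal ray of
length 1, contrary to $\ell(X)=2$. Therefore $-K_X\cdot\Gamma\geq2=\ell(X)$.
\qed

\end{document}
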